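\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\title{Approximation Schemes for Shallow-Light Trees\\ in the Plane and in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree rooted at $s$ has \emph{root-stretch} $1+\eps$ if its path from $s$ to each terminal is at most $1+\eps$ times as long as a shortest path. The \emph{shallow-light tree} problem asks for the lightest such tree. Its worst-case weight has long been understood, but its approximability has not. For points in the Euclidean plane, with Steiner points allowed, Le, Solomon, Than, T\'oth, and Zhang recently came within a factor $O(\log\eps^{-1})$ of the optimum weight by relaxing the root-stretch to $1+O(\eps\log\eps^{-1})$.

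We show that this problem has a polynomial-time approximation scheme, with no relaxation of the root-stretch. Given $n$ points and any $\eps>0$, our algorithm finds a Steiner tree of root-stretch $1+\eps$ whose weight is within a factor $1+\delta$ of the optimum. It takes $(n/\delta)^{O(1/\delta)}$ time, independently of $\eps$.

The result follows from an approximation scheme for planar graphs that handles both spanning and Steiner trees, and allows each terminal its own distance bound. The bounds are met exactly when the weights are polynomially bounded integers. For arbitrary weights, the permitted detours grow by a factor of only $1+1/\mathrm{poly}(n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E,w)$ be a connected undirected graph with positive edge weights and a source $s\in V$. A minimum spanning tree connects the vertices cheaply but may place some of them very far from $s$. A shortest-path tree keeps every vertex close to $s$ but may be very heavy. In the terminology of \cite{LST25}, a spanning tree $T$ is an \emph{$\alpha$-shallow tree} ($\alpha$-ST) if $d_T(s,v)\le\alpha\cdot d_G(s,v)$ for all $v$, and the least such $\alpha$ is its \emph{root-stretch}. A \emph{Steiner} $\alpha$-ST has to reach only a given set of terminals within this bound. It may use other vertices or, in a Euclidean space, other points.

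Every graph has a $(1+\eps)$-ST that is only $O(1/\eps)$ times as heavy as a minimum spanning tree \cite{ABP90,KRY95}. Such \emph{shallow-light trees} (SLTs) are standard tools in broadcasting and in timing-driven VLSI routing \cite{CKR92}.

\smallskip\noindent\textbf{The Euclidean plane and planar graphs.}
The factor $1/\eps$ is optimal in the worst case, both for planar graphs \cite{KRY95} and for point sets in the plane \cite{ES15}. With Steiner points, the worst-case factor in the plane is $\Theta(\sqrt{1/\eps})$ \cite{ES15,Sol15}. Recent work improves the constant in the first bound for Euclidean inputs \cite{LST26} and extends the second to all dimensions \cite{FKT26}.

\smallskip\noindent\textbf{Approximation algorithms and hardness.}
Worst-case bounds say little about a given instance. Write $\opt_\eps$ for the minimum weight of a $(1+\eps)$-ST, or of a Steiner $(1+\eps)$-ST when Steiner points are allowed. Computing $\opt_\eps$ is NP-hard in graphs \cite{KRY95} and in the plane \cite{CL13}. For large $\eps$, the Steiner version in the plane is the NP-hard Euclidean Steiner tree problem \cite{GGJ77}.

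Le, Solomon, Than, T\'oth, and Zhang \cite{LST25} pointed out that no approximation ratio better than the worst-case bounds was known in any graph family. They gave near-linear-time \emph{bicriteria} algorithms for Euclidean inputs. In the plane, their trees have root-stretch $1+O(\eps\log\eps^{-1})$. The weight is $O(\log\eps^{-1})\cdot\opt_\eps$ with Steiner points and $O(\log^2\eps^{-1})\cdot\opt_\eps$ without them. This leaves open whether the root-stretch must be relaxed at all, and how closely $\opt_\eps$ can be approached.

\subsection{Our Contribution}

We answer both questions for Steiner trees in the plane.

\begin{theorem}\label{thm:plane}
There is a deterministic algorithm that, given a set of $n$ points in the Euclidean plane including a source $s$, any $\eps>0$, and $\delta\in(0,1]$, returns a Steiner $(1+\eps)$-ST of weight at most $(1+\delta)\cdot\opt_\eps$ in $(n/\delta)^{O(1/\delta)}$ time.
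\end{theorem}

The parameter $\eps$ is part of the input and may be arbitrarily small. We derive Theorem~\ref{thm:plane} from a result for planar graphs, which we state in a more general form. An \emph{instance with deadlines} consists of $G$, $s$, a set of terminals $P\subseteq V\setminus\{s\}$, and a number $D(p)\ge d_G(s,p)$ for each $p\in P$. A tree $T\subseteq G$ is \emph{feasible} if it contains $s$ and $P$, and $d_T(s,p)\le D(p)$ for all $p\in P$. Let $\opt$ be the minimum weight of a feasible tree.

\begin{theorem}\label{thm:planar}
Consider an instance with deadlines in an $n$-vertex planar graph, and let $\delta,\eta\in(0,1]$.
\begin{enumerate}[(a)]
\item If the weights are integers bounded by $M$, a feasible tree of weight at most $(1+\delta)\cdot\opt$ can be found in $(nM)^{O(1/\delta)}$ time.
\item For arbitrary weights, one can find in $(n/\eta)^{O(1/\delta)}$ time a tree $T$ of weight at most $(1+\delta)\cdot\opt$ such that $d_T(s,p)\le D(p)+\eta\,\bigl(D(p)-d_G(s,p)\bigr)$ for all $p\in P$.
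\end{enumerate}
\end{theorem}

The deadlines $D(p)=(1+\eps)\,d_G(s,p)$ give the SLT problem, and $P=V\setminus\{s\}$ gives its original spanning version. Part (a) is then an approximation scheme for polynomially bounded weights. Part (b) gives weight $(1+\delta)\cdot\opt_\eps$ and root-stretch $1+(1+\eta)\eps$ for all weights, in polynomial time even when $\eta=1/\mathrm{poly}(n)$. To our knowledge, no constant-factor approximation has been published in the setting of either theorem.

The method also applies when distances appear in the objective instead of the constraints. This is the \emph{uniform cost-distance} problem from chip design.

\begin{theorem}\label{thm:costdist}
Let $G$ be a planar graph with integer weights bounded by $M$, and let $\omega_p\ge0$ for each terminal $p$. The minimum of $w(T)+\sum_{p\in P}\omega_p\,d_T(s,p)$ over all trees containing $s$ and $P$ can be approximated within a factor $1+\delta$ in $(n\log(2M)/\delta)^{O(1/\delta)}$ time.
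\end{theorem}

Our results do not cover the Euclidean problem without Steiner points, whose underlying graph is not planar, or dimensions $d\ge3$. Our algorithms are also much slower than those of \cite{LST25}. We do not know whether the error $\eta$ in Theorem~\ref{thm:planar}(b) can be removed.

\subsection{Related Work}

Without distance bounds, Steiner trees have approximation schemes in the plane \cite{Aro98,Mit99} and in planar graphs \cite{BKM09}. Lu and Ruan \cite{LR00} gave one for rectilinear Steiner arborescences, in which every root path is a shortest path in the $\ell_1$-plane. Constant-factor approximations are known for uniform cost-distance trees in general metrics; see \cite{FHS23,Per26}.

In length-constrained network design, each edge has a cost and an unrelated length. For planar graphs, Hershkowitz and Huang \cite{HH25} obtained an $O(\log^{1+\xi}n)$-approximation that exceeds a common length bound by a factor $1+\xi$, for any constant $\xi>0$. See \cite{CJ26,HHJK26} for subsequent work. That model is more general than ours, and our proof uses the equality of cost and length in an essential way.

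Three earlier ideas enter our proof. Charging a cut to the parts of the solution that it brings close to the boundary comes from Mitchell's guillotine subdivisions \cite{Mit99}. Dynamic programming over general regions of constant complexity, cut out by ``fences'', was used for independent sets of rectangles by Mitchell \cite{Mit21} and by G\'alvez et al.\ \cite{GKM21}. Splitting a region into three with Sperner's lemma follows Pilipczuk and Siebertz \cite{PS21} and Dujmovi\'c et al.\ \cite{DJM20}. The main new ingredient is Lemma~\ref{lem:lasso}, which supplies cheap cuts that delay no terminal.

\subsection{Technical Overview}

The classical schemes simplify an optimal tree $T$ by rerouting it along the boundaries of a decomposition. This adds little weight, but it can lengthen a root path by far more than $\eps\cdot d_G(s,p)$. We look instead for a simplification that lengthens no root path.

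Think of a signal that leaves $s$ at time $0$ and reaches each $u\in V(T)$ at time $t(u)$. We use two kinds of cuts. A \emph{wall} is a shortest path that leaves a vertex $z\in V(T)$ at time $t(z)$ and reaches the other vertices of $T$ on it no later than $T$ does. Once a wall is bought, both sides can take the signal from it, and neither needs to know how $T$ crosses it. An \emph{arc} is a part of a level set of a distance function that crosses at most $k=O(1/\delta)$ edges of $T$. It costs nothing, and a dynamic program can guess the crossing edges. Our goal is to cut the sphere recursively into cells with $O(1)$ sides, using walls of total weight $O(w(T)/k)$.

Call an edge of $T$ \emph{exposed} if an arc joins it to the cuts made so far. Suppose that a wall directed towards a vertex $v$ is \emph{deep}, meaning that no arc joins it to anything exposed. Then each level set of $d_G(v,\cdot)$ across the wall typically meets $k$ edges that the wall exposes for the first time. Integrating over the radius shows that their weight is at least $k$ times that of the wall. Since an edge becomes exposed only once, deep walls are affordable.

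The difficulty is that walls are scarce. A shortest path from $v$ to the boundary may be overtaken by $T$ many times. In Section~\ref{sec:lasso} we grow a ball around $v$, and in each ball we select the vertex of $T$ from which $v$ can be reached soonest. The shortest path from that vertex to $v$ is always a wall. The first of these walls that is not deep leads to the boundary, but cannot pay for itself. The preceding wall is deep, and it exposes enough to pay for both.

The charging fails if a level set closes up after crossing few edges. Our choice of walls forces such a loop to surround $v$, so we can start from the outermost loop instead of from $v$. We call the resulting figure a \emph{lasso}. In Section~\ref{sec:decomp}, Sperner's lemma finds three lassos that together split the boundary of a cell evenly. Section~\ref{sec:dp} gives the dynamic program. We begin, in Section~\ref{sec:reduction}, by reducing Theorems~\ref{thm:plane} and~\ref{thm:planar} to a discrete statement.

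\section{Preliminaries}

Let $G$ be a simple connected planar graph with $n\ge3$ vertices and metric $d=d_G$. Trees are rooted at $s$, and the \emph{parent edge} of $u\ne s$ joins $u$ to its parent. For each vertex $v$, fix a shortest-path tree rooted at $v$, and let $\pi(u,v)$ be its path from $u$ to $v$. Running times refer to a real RAM with square roots.

\paragraph{Barycentric subdivision.}
Embed $G$ in the sphere and add dummy edges until it is a simple triangulation. Dummy edges are used only to define curves. They do not affect $d$, and no tree or path of $G$ uses them. The \emph{barycentric subdivision} $B$ has a \emph{node} for every vertex, edge and face of this triangulation, and a \emph{link} between any two incident nodes. It is again a triangulation of the sphere. We regard a path of $G$ as a path of $B$ by listing its vertices and edges in order.

\paragraph{Contours.}
Fix a vertex $v$ and consider the ball $\{u\in V:d(v,u)<r\}$, where $r>0$. An edge is \emph{cut at radius $r$} if exactly one of its ends is in the ball. Every face has zero or two cut edges. Hence the cut edges and their faces form disjoint cycles in $B$, which we call the \emph{contours of $v$ at radius $r$}.

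\begin{observation}\label{obs:contour}
Every edge on a contour has its two ends on different sides of it. The whole ball lies on the side of $v$. For fixed $v$, an edge $e$ of $G$ is cut for a set of radii of measure at most $w(e)$.
\end{observation}
\begin{proof}
A contour passes through an edge from one incident face to the other, and so crosses it. The ball is connected by edges that are not cut. Finally, $|d(v,x)-d(v,y)|\le w(xy)$.
\end{proof}

A path in $B$ is \emph{standard} if it is a single node, a single link, a subpath of a contour, or a subpath of some $\pi(u,v)$. There are $n^{O(1)}$ standard paths.

\paragraph{Routes and requests.}
A \emph{route} is a pair $(Q,a)$, where $a\ge0$ is a starting time and $Q$ is either a directed edge of $G$ or an initial part of some $\pi(u,v)$ with at least one edge. Its weight is $w(Q)$. A \emph{request} is a pair $(u,b)$ of a vertex and a time $b\ge0$. A route $(Q,a)$ with first vertex $z$ \emph{serves} $(u,b)$ if $u\ne z$ is a vertex of $Q$ and $a+w(Q[z,u])\le b$. Requests at $s$ always count as served.

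Each terminal $p$ \emph{makes} the request $(p,D(p))$. Each route $(Q,a)$ with first vertex $z$ makes the request $(z,a)$.

\begin{observation}\label{obs:routes}
Suppose that a finite set $\cN$ of routes serves the requests of all its members, and let $N$ be the union of their paths and $s$. Then $d_N(s,u)\le b$ for every request $(u,b)$ that $\cN$ serves.
\end{observation}
\begin{proof}
Weights are positive, so a route that serves $(u,b)$ starts strictly before time $b$. The claim for the requests made by routes therefore follows by induction on the starting time. It then follows for every served request.
\end{proof}

\section{Reduction to Scheduled Trees in a Planar Graph}\label{sec:reduction}

Consider an instance with deadlines, together with a set $\Lambda(u)$ of at most $L$ nonnegative numbers for each vertex $u$. A \emph{schedule} of a tree $T$ containing $s$ and $P$ assigns a time $t(u)\in\Lambda(u)$ to each $u\in V(T)$ so that
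\[
t(s)=0,\qquad t(u)\ge t(x)+w(xu)\ \text{ if $x$ is the parent of $u$},\qquad t(p)\le D(p)\ \text{ for } p\in P.
\]
Sections~\ref{sec:lasso}--\ref{sec:dp} prove the following theorem.

\begin{theorem}\label{thm:core}
Suppose that $G$ is planar and some tree has a schedule. In $(nL)^{O(1/\delta)}$ time, one can find a feasible tree whose weight is at most $(1+\delta)\,w(T)$ for every tree $T$ that has a schedule.
\end{theorem}

\subsection{Reduction to Few Arrival Times}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $T$ be an optimal tree, so all its leaves are terminals. For part (a), take $\Lambda(u)=\{0,1,\dots,nM\}$ and $t(u)=d_T(s,u)$.

For part (b), put $h(p)=D(p)-d(s,p)$ and
\[
\Lambda(u)=\{d(s,u)+i\,\eta\,h(p)/n:\ p\in P,\ i=0,1,\dots,\lfloor 2n/\eta\rfloor\}.
\]
Then $L=O(n^2/\eta)$. For $u\in V(T)$, let $h_u$ be the minimum of $h(p)$ over the terminals in the subtree of $u$. The triangle inequality gives $d_T(s,u)\le d(s,u)+h_u$. Also, $h_x\le h_u$ for every ancestor $x$ of $u$.

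Set $t(s)=0$. For a vertex $u$ with parent $x$, round $t(x)+w(xu)$ up to the next number of the form $d(s,u)+i\eta h_u/n$, and call the result $t(u)$. If $h_u=0$, the root path of $u$ is a shortest path and no rounding is needed on it. In general, each rounding on this path adds at most $\eta h_u/n$, so
\[
t(u)\le d_T(s,u)+\eta h_u\le d(s,u)+2h_u .
\]
Thus $t(u)\in\Lambda(u)$, and $t$ is a schedule for the deadlines $D(p)+\eta h(p)$. Apply Theorem~\ref{thm:core} with these deadlines.
\end{proof}

\subsection{Reduction from the Plane to a Planar Graph}

Place $s$ at the origin and scale so that the farthest terminal has norm $1$. Then $1\le\opt_\eps\le n$. Put $\mu=\delta/n$ and $\eta=\delta/n^2$, where $n\ge 2$. We join the terminals of norm less than $\mu$ directly to $s$, at a total cost of at most $\delta$, and ignore them from now on.

\begin{lemma}\label{lem:grid}
In $(n/\delta)^{O(1)}$ time, one can compute a point set $Y$ such that some tree with all its Steiner points in $Y$ has root-stretch at most $1+(1-\eta/2)\eps$ and weight at most $\opt_\eps+14\delta$.
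\end{lemma}
\begin{proof}
Put $\beta=\eta\mu^2/(64n^2)$ and $\phi=\arctan\bigl(\frac\beta4\min\{1,\sqrt\eps\}\bigr)$. A point belongs to $Y$ if its norm is a multiple of $\beta\mu/4$ not exceeding $n$, and its direction is that of a terminal rotated by $i\phi$ for an integer $i$ with $|i|\le 48/(\beta\sqrt\mu)$. These rotations come within $\phi$ of every angle up to $\min\{\pi,3\sqrt{\eps/\mu}\}$ in absolute value.

Start with an optimal tree. Make every terminal a leaf by placing a Steiner point at its position. Delete Steiner leaves and shortcut Steiner points with one child, so that fewer than $n$ Steiner points and fewer than $2n$ edges remain. Next, delete each Steiner point of norm less than $\mu$, attach its children to $s$, and again delete Steiner leaves. No root path gets longer, and the weight grows by at most $2n\mu=2\delta$. Every remaining Steiner point $x$ has a terminal descendant and satisfies $\mu\le|x|\le n$.

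As in \cite{LST25}, we measure detours by slack. For a terminal $p$ and a vector $u$, let
\[
\slack_p(u)=|u|-\langle u,p\rangle/|p|.
\]
This function is nonnegative, subadditive and positively homogeneous. The length of a path from $s$ to $p$ is $|p|$ plus the total slack of its edges. If $u$ makes an angle $\psi\in[0,\pi]$ with $p$, then
\[
2|u|\psi^2/\pi^2\le\slack_p(u)\le|u|\psi^2/2 .
\]
A Steiner point $x$ with terminal descendant $p$ has $\slack_p(x)\le\eps|p|\le\eps$. It therefore makes an angle of at most $3\sqrt{\eps/\mu}$ with $p$.

Let $\alpha_j=1-2\eta+2j\beta$, so that $0<\alpha_j+\beta\le1-\eta$ for $0\le j\le n$. We move a Steiner point $x$ of depth $j$ to a point $x'\in Y$ near $\alpha_jx$, by rounding the norm down and rounding the direction towards that of one terminal descendant. The error $\xi_x=x'-\alpha_jx$ has length at most $\beta\mu/4+|x|\phi\le\beta|x|/2$. Its component orthogonal to $x$ has length at most $|x|\phi$. The source and the terminals do not move.

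\paragraph{Root stretch analysis.}
The vectors $x^{\pm}=\beta x\pm\xi_x$ have length at most $2\beta n$, and make an angle of at most $2\phi/\beta\le\sqrt\eps/2$ with $x$. For every terminal descendant $p$ of $x$, their angle with $p$ is thus at most $4\sqrt{\eps/\mu}$. This gives $\slack_p(x^\pm)\le16\beta n\eps/\mu$.

Consider an edge $xy$ on the root path of $p$, where the parent $x$ has depth $j$. Then
\[
y'-x'=(\alpha_j+\beta)(y-x)+x^-+y^+ .
\]
Here we set $s^-=0$, and on the last edge we set $p^+=(1-\alpha_j-\beta)p$. Both of these vectors have zero slack. By subadditivity, the total slack of the new root path is at most
\[
(1-\eta)\eps|p|+2n\cdot16\beta n\eps/\mu=(1-\eta)\eps|p|+\eta\mu\eps/2\le(1-\eta/2)\,\eps|p|.
\]

\paragraph{Weight analysis.}
Every point moves by at most $3\eta n$, so the weight grows by at most $2n\cdot6\eta n=12\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
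Draw all segments spanned by $Y$, the terminals and $s$. Their arrangement, with Euclidean edge lengths, is a planar graph $G$ of size $(n/\delta)^{O(1)}$ in which $d_G(s,p)=|p|$ for each terminal $p$. Let $D(p)=(1+(1-\eta/2)\eps)|p|$. By Lemma~\ref{lem:grid}, $G$ has a feasible tree of weight at most $\opt_\eps+14\delta$.

Apply Theorem~\ref{thm:planar}(b) with $\eta/2$ in place of $\eta$. The resulting root-stretch is at most $1+(1+\eta/2)(1-\eta/2)\eps\le1+\eps$. The weight, including the terminals set aside, is at most
\[
(1+\delta)(\opt_\eps+14\delta)+\delta\le(1+30\delta)\,\opt_\eps .
\]
Replacing $\delta$ by $\delta/30$ completes the proof.
\end{proof}

\section{Lassos for the Nodes in a Cell}\label{sec:lasso}

Fix a tree $T$ with a schedule $t$, and let $k=\lceil6/\delta\rceil$. The constructions in this section and the next depend on $T$ and are used only in the analysis.

Let $\Gamma$ be a connected subgraph of $B$ that contains $s$. We call its nodes \emph{covered} and its faces \emph{cells}. For a cell $R$, let $C(R)$ be the set of nodes inside it and $\partial R$ the set of nodes on its boundary. Every neighbor of a node of $C(R)$ is in $C(R)\cup\partial R$. In this section we fix $R$ and write
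\[
C=C(R),\qquad Z=V(T)\cap(C\cup\partial R).
\]
We need the following notions.
\begin{itemize}
\item A standard path is \emph{free} if at most $k$ of its nodes are vertices or edges of $T$. An \emph{arc} is a free subpath of a contour.
\item A node is \emph{exposed} if it is covered or an arc joins it to a covered node. It is \emph{deep} if it is not exposed and no arc joins it to an exposed node. Exposed nodes remain exposed when $\Gamma$ grows.
\item A \emph{wall} for $R$ is a route $(Q,t(z))$ such that $z\in Z$, the path $Q$ is an initial part of some $\pi(z,v)$, and the route serves $(u,t(u))$ for every other vertex $u\in Z$ on $Q$.
\item A \emph{piece} is a free path or a subpath, in $B$, of a wall. Subpaths of pieces are pieces.
\item A \emph{lasso} for a node $y\in C$ is a connected subgraph of $B$, with all its nodes in $C$, that is adjacent to $\partial R$ and meets every path from $y$ to $\partial R$.
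\end{itemize}

\begin{lemma}\label{lem:lasso}
For every $y\in C$, there are a lasso $H$, a path $\theta\subseteq H$, and a number $\ell\ge0$ with the following properties.
\begin{enumerate}[(a)]
\item $H$ is a union of at most $11$ pieces, and $\theta$ is a concatenation of at most three pieces. Each of these pieces is free or lies on one of at most two walls, and each of these walls has weight at most $\ell$.
\item The edges of $T$ that are not exposed, but become exposed when all nodes of $\theta$ are covered, have total weight at least $k\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a lasso for a vertex $v\in V(T)\cap C$. Write $\rho(u)=d(v,u)$.

\paragraph{The loop.}
Call a contour of $v$ \emph{thin} if all its nodes are in $C$ and it contains at most $k$ edges of $T$. Being connected, $\Gamma$ lies on one side of a thin contour. We call that side the \emph{outside} and the other the \emph{inside}. Since $s$ is outside, the following holds.
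\begin{quote}
$(*)$ If a vertex of $T$ is inside a thin contour, then its root path enters the inside along an edge of that contour. Both ends of this edge are in $Z$.
\end{quote}
Let $r_0$ be the largest radius at which some thin contour has $v$ inside, and let $\lambda$ be that contour. The maximum is attained because the ball is constant on intervals of the form $(a,b]$. If no such contour exists, let $r_0=0$ and $\lambda=\{v\}$. In both cases, $\lambda$ meets every path from $v$ to $\partial R$.

\paragraph{Records.}
Order the vertices of $T$ by increasing $t(u)+\rho(u)$, breaking ties by increasing $t(u)$ and then arbitrarily. Denote this order by $\prec$. If $x$ is the parent of $u$, then $t(x)<t(u)$ and
\[
t(x)+\rho(x)\le t(x)+w(xu)+\rho(u)\le t(u)+\rho(u).
\]
Hence every vertex comes after its proper ancestors.

A vertex $z\in Z$ is a \emph{record} if $z\prec u$ for all $u\in Z\setminus\{z\}$ with $\rho(u)\le\rho(z)$. For example, $v$ is a record. List the records by increasing $\rho$. For each $r>0$, the last record with $\rho<r$ is the $\prec$-first vertex of $Z$ with $\rho<r$.

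If $z$ is a record and $u\in Z\setminus\{z\}$ lies on $\pi(z,v)$, then $z\prec u$, and so
\[
t(z)+d(z,u)=t(z)+\rho(z)-\rho(u)\le t(u).
\]
Thus every nontrivial initial part of $\pi(z,v)$, started at time $t(z)$, is a wall.

Let $z_0$ be the last record with $\rho<r_0$, or $z_0=v$ if $r_0=0$. Let $z_1,\dots,z_m$ be the later records. Suppose that $r_0>0$. By $(*)$ and Observation~\ref{obs:contour}, every vertex of $T$ inside $\lambda$ has an ancestor, possibly itself, that lies in $Z$, has $\rho<r_0$, and has its parent edge on $\lambda$. It follows that the parent edge of $z_0$ is on $\lambda$, and that $z_1,\dots,z_m$ are outside $\lambda$.

The \emph{tail} $\theta_i$ is the walk in $B$ that starts at the parent edge of $z_i$, goes to $z_i$, follows $\pi(z_i,v)$, and is stopped at its first node on $\lambda$. If $z_i=s$, the walk starts at $z_i$. By the previous paragraph, every tail does reach $\lambda$. The tail $\theta_0$ is a single node or a single link. For $i\ge1$, the tail consists of at most two links and an initial part $Q_i$ of $\pi(z_i,v)$ on whose vertices $\rho\ge r_0$. In particular,
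\begin{equation}\label{eq:wall}
w(Q_i)\le\rho(z_i)-r_0 ,
\end{equation}
and every tail consists of at most three pieces.

\paragraph{The lasso.}
The last record $z_m$ is the $\prec$-first vertex of $Z$, so it equals $s$ or its parent is not in $Z$. Either way, the first node of $\theta_m$ is not in $C$. Since $\theta_m$ ends in $C$, it contains a covered node. We may therefore let $j$ be the least index such that $\theta_j$ contains a node that is not deep.

Starting on $\lambda$, walk backwards along $\theta_j$ to such a node, and continue along at most two arcs to a covered node. Stop this walk just before the first covered node it encounters. Let $H$ consist of the walk, the loop $\lambda$ (less one link, if it is a cycle), and, if $j\ge1$, the tail $\theta_{j-1}$. The nodes of $\theta_{j-1}$ are deep and hence uncovered, so they all lie in $C$. Thus $H$ is a lasso for $v$, and it is a union of at most nine pieces.

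If $j=0$, no wall is used. We take $\ell=0$ and let $\theta$ be any node of $H$. Otherwise, we take
\[
\ell=\rho(z_j)-r_0,\qquad\theta=\theta_{j-1}.
\]
The only walls used are $Q_j$ and, if $j\ge2$, $Q_{j-1}$. By \eqref{eq:wall}, both have weight at most $\ell$.

\paragraph{Weight analysis.}
Assume that $j\ge1$ and write $z=z_{j-1}$. The parent edge of $z$ is in $C$, so the parent $x$ of $z$ is in $Z$. We know that $x\prec z$, and that
\begin{equation}\label{eq:first}
z\text{ is the $\prec$-first vertex of $Z$ with }\rho<\rho(z_j).
\end{equation}
Hence $\rho(x)\ge\rho(z_j)>\rho(z)$. So $\rho$ strictly decreases along the path that consists of $xz$ followed by $\pi(z,v)$. In particular, $\theta$ is a path.

Let $r\in(r_0,\rho(z_j)]$. Exactly one edge $e$ of this path from $x$ to $v$ is cut at radius $r$, and $e$ lies on $\theta$ because $r>r_0$. The contour $\gamma$ at radius $r$ through $e$ separates $x$ from $v$.

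We claim that $\gamma$ is not thin. Suppose it is. By the maximality of $r_0$, the vertex $v$ is outside $\gamma$, so $x$ is inside. By $(*)$, the root path of $x$ enters the inside along an edge of $\gamma$ whose outer end $u$ is in $Z$. This end is on the side of $v$, so $\rho(u)<r\le\rho(z_j)$. But $u$ is a proper ancestor of $z$, so $u\prec z$. This contradicts \eqref{eq:first}.

Consequently, $\gamma$ contains a covered node or more than $k$ edges of $T$. Follow $\gamma$ from $e$. Since $e$ is deep, we see $k$ edges of $T$ before any covered node, and none of these $k$ edges is exposed. All of them become exposed when $e$ is covered.

Let $X$ be the set of edges described in (b). We have shown that, for every $r\in(r_0,\rho(z_j)]$, at least $k$ edges of $X$ are cut at radius $r$. Integrating over $r$ and using Observation~\ref{obs:contour} gives $w(X)\ge k\ell$.

\paragraph{Other nodes.}
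Now let $y\in C$ be arbitrary. If $y$ is not a vertex, follow a link to a vertex $u$; otherwise let $u=y$. Continue along $\pi(u,s)$, and stop at the first node of this walk that is covered or is a vertex of $T$. The walk consists of at most two free pieces.

If its last node is covered, the preceding part is a lasso for $y$, and we take $\ell=0$. Otherwise, it ends at some $v\in V(T)\cap C$. Let $H$ be the lasso constructed for $v$. If the walk meets $H$, add it to $H$. If it does not, then $H$ is already a lasso for $y$, since a path from $y$ to $\partial R$ avoiding $H$ would yield such a path from $v$.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $H$ and $H'$ be lassos for adjacent nodes $y,y'\in C$. If $H$ and $H'$ are disjoint, then $y\in H$ and $y'\in H'$.
\end{lemma}
\begin{proof}
Suppose, by symmetry, that $y\notin H$. Follow a path from $y'$ to $\partial R$ until it first meets $H\cup H'$. If it meets $H$ there, continue through $H$ to $\partial R$. This gives a walk from $y'$ that avoids $H'$. If it meets $H'$ there, continue through $H'$ to $\partial R$ and prepend $y$. This gives a walk from $y$ that avoids $H$. Both are impossible.
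\end{proof}

\section{Decomposition into Cells of Constant Complexity}\label{sec:decomp}

We grow $\Gamma$ from the single node $s$ by adding \emph{fences}. A fence is a piece with at least one link, such that its links lie inside one cell, its first node is covered, and its inner nodes are uncovered. Its last node may or may not be covered. Each fence is designated either as free or as part of a particular wall, and it \emph{owns} the nodes that it is the first to cover.

The boundary walk of a cell is a concatenation of subpaths of fences, which we call \emph{sides}. The \emph{complexity} of the cell is the least number of sides in such a representation. Put $q=121$ and $K=12q+6$.

\begin{lemma}\label{lem:move}
Suppose that $\Gamma$ contains a cycle, and let $R$ be a cell of complexity at most $K$ with $C(R)\ne\emptyset$. One can add between $1$ and $q$ fences in $R$ so that:
\begin{enumerate}[(a)]
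\item $R$ is split into at most four cells, each of complexity at most $K$;
\item all walls used are walls for $R$, and their first vertices are covered afterwards;
\item the total weight of these walls is at most $6/k$ times the weight of the edges of $T$ that become exposed.
\end{enumerate}
\end{lemma}
\begin{proof}
Cutting along $\Gamma$ turns $R$ into a closed triangulated disk $\Delta$. Each occurrence of a node on the boundary walk becomes a separate \emph{corner} of $\Delta$. The walk has at least three links, so it can be split into three nonempty subwalks of at most $K/3$ sides each. Give a corner color $i$ if the link leaving it belongs to the $i$-th subwalk.

For each $y\in C(R)$, take the lasso from Lemma~\ref{lem:lasso} and fix a link from it to the boundary. Give $y$ the color of the corner at which this link ends. By Sperner's lemma, some triangle of $\Delta$ has all three colors. Let $y_i$ be its node of color $i$. Put $c_i=y_i$ if $y_i$ is a corner, and otherwise let $c_i$ be the corner that determined the color of $y_i$. Thus $c_i$ is a corner of color $i$.

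If all three $y_i$ are corners, add as free fences the links of the triangle that are not yet in $\Gamma$. There is at least one, since $C(R)\ne\emptyset$. This creates at most four cells and uses no wall.

Otherwise, let $H$ be the union of the lassos of those $y_i$ that lie in $C(R)$, together with the links of the triangle that have both ends in this union. By Lemma~\ref{lem:touch}, $H$ is connected, and it is a union of at most $36$ pieces. A link joins $H$ to each $c_i$. This is clear if $y_i\in C(R)$. If $y_i$ is a corner, then another node of the triangle lies in $C(R)$ and is adjacent to the boundary, so it belongs to its own lasso. Among the lassos used, choose one with the largest value of $\ell$, and let $\theta$ be its path.

Any node of $H$ can be joined to any nonempty set $X\subseteq V(H)$ by a path in $H$ that consists of at most $36$ pieces and meets $X$ only at its end. To see this, take a shortest sequence of pieces leading from the node to $X$ in which consecutive pieces intersect. Follow each piece until it first meets the next, and the last until it first meets $X$. Minimality ensures that the result is a path. Using such paths, we add fences in four steps:
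\begin{enumerate}[1.]
\item Add the link from $c_1$ to $H$, followed by a path in $H$ to $\theta$.
\item Add the rest of $\theta$, in both directions from the point of arrival.
\item For $i=2,3$, add a path in $H$ from the covered part of $H$ to the link at $c_i$, followed by that link.
\item For each wall used so far whose first vertex $z$ is uncovered, follow the wall from $z$ to its first covered node, and add this subpath from its covered end.
\end{enumerate}
At most six walls occur, so the number of fences is at most $37+4+74+6=q$. Steps 1--3 draw a tree in $\Delta$ that meets the boundary exactly at $c_1,c_2,c_3$, and so cuts $R$ into three cells. In Step~4, the vertex $z$ lies in $C(R)$, so the fence stays in $R$ and creates no further cell. This proves (b). The walls weigh at most $6\ell$ in total and $\theta$ is now covered, so (c) follows from Lemma~\ref{lem:lasso}(b).

It remains to bound the complexity. In both cases, the old boundary links of a new cell lie between two consecutive corners among $c_1,c_2,c_3$. They therefore belong to two of the three subwalks, and to at most $2K/3$ old sides. Each new fence splits at most two sides and creates two more. Every new cell thus has complexity at most $2K/3+4q\le K$.
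\end{proof}

We call an application of Lemma~\ref{lem:move} a \emph{move}. The initial move is exceptional. It starts from $\Gamma=\{s\}$, whose only cell we denote by $R_0$, and adds the three links of a triangle of $B$ at $s$ as free fences. After that, we make moves until all nodes are covered. The process ends because every move adds a link. Each edge of $T$ becomes exposed only once, so
\begin{equation}\label{eq:total}
\text{the walls of all moves together have weight at most }(6/k)\,w(T)\le\delta\,w(T).
\end{equation}

\section{Shallow Trees by Dynamic Programming}\label{sec:dp}

We now prove Theorem~\ref{thm:core}. From here on, we consider only routes whose starting time belongs to $\Lambda(z)$, where $z$ is the first vertex. Let $\kappa=K(k+2)$.

\paragraph{The algorithm.}
A \emph{region} is a face of a subgraph of $B$ that is a union of at most $K$ standard paths. As before, $C(R)$ denotes the set of nodes inside $R$. Every cell that occurs between moves in Section~\ref{sec:decomp} is a region, as is $R_0$.

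A \emph{state} is a pair $(R,\cS)$, where $R$ is a region and $\cS$ is a set of at most $\kappa$ routes, regarded as already paid for. The \emph{requests of the state} are those made by terminals in $C(R)$ and by routes of $\cS$ whose first vertex is in $C(R)$.

A \emph{transition} from $(R,\cS)$ consists of a set $\cA$ of at most $\kappa$ routes and at most four \emph{child} states $(R_i,\cS_i)$ such that:
\begin{enumerate}[(T1)]
\item $R_i\subsetneq R$ and $\cS_i\subseteq\cS\cup\cA$ for all $i$;
\item every request of $(R,\cS)$, and every request made by a route of $\cA$, is served by $\cS\cup\cA$ or is a request of some child.
\end{enumerate}
Processing the regions in order of inclusion, we compute
\[
F(R,\cS)=\min\Bigl\{w(\cA)+\sum_iF(R_i,\cS_i)\Bigr\},
\]
where the minimum is over all transitions and is $\infty$ if there are none. If $C(R)=\emptyset$, the empty transition gives $F(R,\cS)=0$. We collect the routes bought in an optimal derivation of $F(R_0,\emptyset)$ and return a shortest-path tree of their union.

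\paragraph{Root stretch analysis.}
We claim that each state of finite value yields a set $\cN$ of routes, of weight at most $F(R,\cS)$, such that $\cS\cup\cN$ serves the requests of the state and the requests made by $\cN$. Indeed, take the union of $\cA$ and the sets given by induction for the children, and apply (T1) and (T2). For the state $(R_0,\emptyset)$, Observation~\ref{obs:routes} shows that the output is feasible and has weight at most $F(R_0,\emptyset)$.

\paragraph{Weight analysis.}
Fix a tree $T$ with a schedule $t$, and consider the decomposition of Section~\ref{sec:decomp}. We turn each move into a transition.

A vertex or edge of $T$ is \emph{special} if it is owned by a free fence, or if it is the first or last node owned by a fence on a wall. For a vertex $u\ne s$ of $T$ with parent $x$, we call $(xu,t(x))$ the \emph{tree route} of both $u$ and the edge $xu$. For a covered node $y$, let $\cS(y)$ contain the wall of its owner, if there is one, and the tree route of $y$, if $y$ is special. Put $\cS(s)=\emptyset$. Two properties follow.
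\begin{enumerate}[(P1)]
\item For every covered vertex $u$ of $T$, the set $\cS(u)$ serves $(u,t(u))$.
\item A covered edge of $T$ that has an uncovered end is special.
\end{enumerate}
For (P1), a special vertex is served by its tree route. Any other vertex $u\ne s$ is an inner node of a fence on a wall. It is then not the first vertex of the wall, and it lies in the cell for which the wall was chosen, so the wall serves it. For (P2), a non-special edge is owned by a fence on a wall, and that fence also owns both its ends.

For a cell $R$, let $\cS(R)=\bigcup_{y\in\partial R}\cS(y)$. The nodes owned by one fence contribute at most $k$ routes. The inner nodes of a side have a common owner, and an end node contributes at most two routes. Hence $|\cS(R)|\le K(k+2)=\kappa$.

Consider a move that splits $R$ into cells $R_i$. Let $\cA$ be the union of the sets $\cS(y)$ over the newly covered nodes $y$, minus $\cS(R)$. Then $|\cA|\le qk\le\kappa$.

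\begin{lemma}\label{lem:transition}
The set $\cA$ and the states $(R_i,\cS(R_i))$ form a transition from $(R,\cS(R))$. Moreover, the tree route of each edge of $T$ is placed in $\cA$ on account of a special node in at most one move.
\end{lemma}
\begin{proof}
Every node of $\partial R_i$ is in $\partial R$ or is newly covered, which gives (T1). By (P1), we also have:
\begin{quote}
$(\dagger)$ If a vertex $u$ of $T$ lies in $C(R)\cup\partial R$ and is covered after the move, then $\cS(R)\cup\cA$ serves $(u,t(u))$.
\end{quote}

Suppose that the tree route $\sigma=(xu,t(x))$ is placed in $\cA$ on account of a special node. We claim that the edge $xu$ is in $C(R)$. Otherwise, the newly covered special node is $u\in C(R)$, and $xu\in\partial R$. But then $xu$ is special by (P2), so $\sigma\in\cS(R)$ and $\sigma\notin\cA$.

We now verify (T2). A terminal in $C(R)$ either lies in some $C(R_i)$ or is served by $(\dagger)$. The request of a wall of this move is served by $(\dagger)$ and Lemma~\ref{lem:move}(b). Walls of earlier moves have covered first vertices, so they contribute no request of the state.

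What remains is a tree route $\sigma=(xu,t(x))$ that is in $\cA$, or is in $\cS(R)$ with $x\in C(R)$. In both cases $x\in C(R)\cup\partial R$. If $x$ is covered after the move, $(\dagger)$ applies. Otherwise $x\in C(R_i)$ for some $i$, and it suffices to show that $\sigma\in\cS(R_i)$. If the edge $xu$ is covered after the move, it lies in $\partial R_i$ and is special by (P2). If it is uncovered, it lies in $C(R_i)$. The special node responsible for $\sigma$ is then $u$, and $u\in\partial R_i$. Either way, $\sigma\in\cS(R_i)$.

Finally, after a move places $\sigma$ in $\cA$ on account of a special node, one of $xu$ and $u$ is a covered special node. By the claim above, a later move on a cell $R'$ could do so again only if $xu\in C(R')$. In that case $u$ is special and lies in $\partial R'$, so $\sigma$ is already in $\cS(R')$.
\end{proof}

The transitions of Lemma~\ref{lem:transition} pay for the walls of each move and for each edge of $T$ at most once. The final cells contain no nodes, so their states have value $0$. Together with \eqref{eq:total}, this gives
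\[
F(R_0,\emptyset)\le(1+\delta)\,w(T).
\]

\paragraph{Running time.}
Since $K$ is an absolute constant, there are $n^{O(1)}$ regions. There are $n^{O(1)}L$ routes, and $\kappa=O(1/\delta)$. The numbers of states and transitions are therefore $(nL)^{O(1/\delta)}$, and each transition can be checked in polynomial time. This completes the proof of Theorem~\ref{thm:core}.\qed

\section{Generalization to Cost-Distance Trees}

The decomposition uses only the times $t(u)$ and never the deadlines. It therefore applies when terminals pay for their arrival times.

\begin{proof}[Proof of Theorem~\ref{thm:costdist}]
Let every $\Lambda(u)$ consist of $0$ and the powers of $1+\delta/(2n)$ in $[1,2nM]$. Then $L=O(n\log(nM)/\delta)$. Given an optimal tree $T$, set $t(s)=0$, and let $t(u)$ be $t(x)+w(xu)$ rounded up to the next such power, where $x$ is the parent of $u$. By induction on the depth,
\[
t(u)\le(1+\delta/(2n))^n\,d_T(s,u)\le(1+\delta)\,d_T(s,u)\le 2nM.
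\]

Modify the dynamic program so that terminals make no requests. Instead, a transition pays $\omega_pb$ for each terminal $p\in C(R)\setminus\bigcup_iC(R_i)$, where $b$ is the least time such that $\cS\cup\cA$ serves $(p,b)$. The transition is forbidden if no such time exists.

In any derivation, every terminal is paid for at least once. By Observation~\ref{obs:routes}, the objective value of the output is thus at most $F(R_0,\emptyset)$. In the derivation given by Lemma~\ref{lem:transition}, each terminal $p$ is paid for exactly once, and the payment is at most $\omega_pt(p)$ by $(\dagger)$. Hence
\[
F(R_0,\emptyset)\le(1+\delta)\Bigl(w(T)+\sum_{p\in P}\omega_p\,d_T(s,p)\Bigr).\qedhere
\]
\end{proof}

\end{document}
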